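\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{ques}[teo]{Question}
\newtheorem{claim}[teo]{Claim}
\numberwithin{equation}{section}

\title[Variation for non-degenerate singular integrals]{Variation for non-degenerate singular integrals\\ and uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

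\begin{abstract}
Mas and Tolsa proved that an Ahlfors-David regular measure is uniformly rectifiable if and only if the $\rho$-variation of its Riesz transform, $\rho>2$, is bounded in $L^2$. We show that in codimension one the Riesz kernel can be replaced by any odd, homogeneous, real analytic vector kernel without zeros. In the plane, uniform rectifiability follows from the boundedness of the variation for any Calder\'on-Zygmund kernel with $|K(x,y)|\approx|x-y|^{-1}$. In higher codimension we prove the characterization for analytic kernels under a transversality condition, which the Riesz kernel satisfies, and we show by an example that the absence of zeros alone does not suffice.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we extend the characterization of uniform rectifiability by the $\rho$-variation, obtained by Mas and Tolsa \cite{MT} for the Riesz transform, to large classes of kernels without zeros.

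Let $1\le n<d$ be integers. A \emph{Calder\'on-Zygmund kernel} is a function $K(x,y)$ of $x\ne y\in\R^d$, with values in some $\R^m$, such that for some $\alpha>0$
\begin{equation}\label{cz}
|K(x,y)|\le\frac C{|x-y|^n},\qquad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C|x-x'|^\alpha}{|x-y|^{n+\alpha}}
\end{equation}
whenever $|x-x'|\le|x-y|/2$. We call it \emph{non-degenerate} if
\begin{equation}\label{nd}
|K(x,y)|\ge C^{-1}|x-y|^{-n}.
\end{equation}
A convolution kernel $K(x-y)$ is \emph{smooth and odd} if $K(-x)=-K(x)$ and $|\nabla^jK(x)|\le C|x|^{-n-j}$ for $j=0,1,2$. We call it \emph{analytic} if $K(x)=\Omega(x/|x|)|x|^{-n}$, with $\Omega$ odd and real analytic on the unit sphere. An odd non-degenerate kernel is necessarily vector valued, as the Riesz kernel $x/|x|^{n+1}$ is.

The $\rho$-variation of a function $h$ on $(0,\infty)$ is
$$\VV_\rho(h)=\sup_{s_1<s_2<\dots<s_k}\Big(\sum_i|h(s_{i+1})-h(s_i)|^\rho\Big)^{1/\rho}.$$
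For a measure $\mu$ we write
$$T^\mu_sf(x)=\int_{|x-y|>s}K(x,y)f(y)\,d\mu(y),\qquad
(\VV_\rho\circ\TT^\mu)f(x)=\VV_\rho\big(s\mapsto T_s^\mu f(x)\big).$$
The measure $\mu$ is $n$-dimensional Ahlfors-David (AD) regular if $\mu(B(x,r))\approx r^n$ for $x\in\supp\mu$ and $0<r\le\diam(\supp\mu)$. It is uniformly $n$-rectifiable if, in addition, a fixed proportion of the mass of each such ball lies in the image of an $n$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz constant. Our starting point is the following result.

\begin{teo}[\cite{MT}]\label{mt}
Let $\mu$ be $n$-dimensional AD regular and let $\rho>2$. If $\mu$ is uniformly $n$-rectifiable, then $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$ for every smooth and odd kernel. If this operator is bounded for the Riesz kernel, then $\mu$ is uniformly $n$-rectifiable.
\end{teo}

The first assertion was extended to $L^p$ and weak $L^1$ in \cite{MT2}. The second was a partial answer to the problem of David and Semmes, who asked whether the $L^2$ boundedness of the Riesz transform suffices. This was proved in \cite{MMV} for $n=1$ and in \cite{NTV} for $n=d-1$, and the remaining cases are treated in the recent preprint \cite{OAI}.

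Much less is known for other kernels. David and Semmes \cite{DS1} assume the boundedness of all odd $C^\infty$ Calder\'on-Zygmund kernels at once. Chousionis, Mateu, Prat and Tolsa \cite{CMPT} handle the planar kernels $x_1^{2k-1}/|x|^{2k}$ by a positivity property related to curvature. On the qualitative side, the existence of principal values implies rectifiability for the Cauchy and Riesz kernels \cite{Ma,MP,To1}, and for the planar kernels $z^k/|z|^{k+1}$ with $k$ odd \cite{Hu1,JM}. It does not for the kernel $x_1x_2^2/|x|^4$, which has zeros \cite{Hu2}. The positive results for a single kernel all use its particular form.

\begin{ques}\label{q}
Does the variation for every non-degenerate, smooth and odd kernel characterize uniform rectifiability?
\end{ques}

We say that an analytic kernel is \emph{transversal} if, for every $n$-dimensional subspace $L$ and every $w\in L^\perp\setminus\{0\}$,
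\begin{equation}\label{tr}
\int_{L\cap S^{d-1}}\partial_wK\,d\HH^{n-1}\ne0.
\end{equation}
We prove the following two theorems.

\begin{teo}\label{t1}
Let $K$ be a non-degenerate, smooth and odd kernel. Assume one of the following:
\begin{itemize}
\item[(i)] $n=1$ and $d=2$;
\item[(ii)] $d=n+1$ and $K$ is analytic;
\item[(iii)] $1\le n<d$, and $K$ is analytic and transversal.
\end{itemize}
Then, for $\rho>2$, an $n$-dimensional AD regular measure $\mu$ in $\R^d$ is uniformly $n$-rectifiable if and only if $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$.
\end{teo}

\begin{teo}\label{t2}
For $n=2$ and $d=10$ there are a non-degenerate analytic kernel and a purely unrectifiable AD regular measure $\mu$ such that $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$ for every $\rho>2$.
\end{teo}

For the Riesz kernel the integrand in \eqref{tr} is $w$, so (iii) contains the characterization of \cite{MT} for all $n$ and $d$. Case (i) includes the kernels $z^k/|z|^{k+1}$ with $k$ odd. Case (ii) includes non-transversal kernels such as $(x_1^3,\dots,x_d^3)/|x|^{n+3}$.

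Thus the answer to Question \ref{q} is affirmative in the plane, affirmative for analytic kernels in codimension one, and negative in general. We do not know whether analyticity can be removed from (ii) when $n\ge2$, and we do not obtain a necessary and sufficient condition in higher codimension.

Concerning the proof, a bound for the variation implies that at most places and scales $\mu$ is close to a symmetric measure, in the sense of Mattila \cite{Ma}. For the Riesz kernel the AD regular symmetric measures are flat \cite{MP}. For general kernels we do not classify them. We show instead that a symmetric measure lying in a thin slab has a support with at least the area of the base of the slab. Each loss of flatness then increases area, and AD regularity limits how often this can happen. The strategy of finding flat balls and propagating flatness appears in Tolsa's work on uniform measures \cite{To2}, and area counting in the work of Azzam and Hyde \cite{AH}. The use of analytic functions vanishing on the support follows \cite{Hu1,KP}. The analysis of singularities of spherical means is in the spirit of \cite{AQ}, and the alternating construction in Theorem \ref{t2} is inspired by \cite{Hu2}.

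We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending on the fixed data, and $A\approx B$ if also $B\lesssim A$. The measure $\HH^n$ is normalized to agree with Lebesgue measure on $n$-planes, where we also denote it by $|\cdot|$.

\section{Preliminaries}

\subsection{The main theorem}
Theorem \ref{t1} follows from Theorem \ref{mt} and the next result. In case (i), the kernel need not be antisymmetric or of convolution type.

\begin{teo}[Main Theorem]\label{main}
Let $K$ satisfy \eqref{cz} and \eqref{nd}, and assume one of the conditions (i), (ii), (iii) of Theorem \ref{t1}. If $\mu$ is $n$-dimensional AD regular and $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$ for some $\rho>0$, then $\mu$ is uniformly $n$-rectifiable.
\end{teo}

In Section \ref{s3} we reduce this theorem to three properties of symmetric measures. They are verified in Section \ref{s4} in case (i), and in Section \ref{s5} in cases (ii) and (iii). Theorem \ref{t2} is proved in Section \ref{s6}. Until then, $K$ and $\mu$ are as in Theorem \ref{main}, and $E=\supp\mu$.

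\subsection{Dyadic lattices and $\beta$ coefficients}
Let $\DD$ be David's lattice of $\mu$-cubes (see \cite{DS2}). It consists of nested partitions of $E$, one for each dyadic side length up to $\diam E$. Each $Q\in\DD$ satisfies $\diam Q\le\ell(Q)$ and $\mu(Q)\approx\ell(Q)^n$, and has a center $z_Q\in Q$ with $\dist(z_Q,E\setminus Q)\gtrsim\ell(Q)$. A family $\mathcal F\subset\DD$ is \emph{Carleson} if $\sum_{Q\in\mathcal F,\,Q\subset R}\mu(Q)\lesssim\mu(R)$ for all $R\in\DD$.

For a closed set $F$, let $\beta_F(x,r)$ be the infimum of the $\delta$ such that $F\cap B(x,r)$ lies within $\delta r$ of some $n$-plane $L$. We define $b\beta_F(x,r)$ by requiring also that $L\cap B(x,r)$ lie within $\delta r$ of $F$. We use two results of David and Semmes.

\begin{lema}[{\cite[Lemma IV.1.12]{DS2}}]\label{jn}
Let $\mathcal F\subset\DD$ and $R_0\in\DD$. Suppose that for every $\mu$-cube $R\subset R_0$, the points of $R$ lying in at most $N$ cubes $Q\in\mathcal F$ with $Q\subset R$ have measure at least $\eta\mu(R)$. Then $\sum_{Q\in\mathcal F,\,Q\subset R_0}\mu(Q)\le C(N,\eta)\mu(R_0)$.
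\end{lema}

\begin{teo}[{\cite[Theorem I.2.4]{DS2}}]\label{bwgl}
If $\{Q\in\DD:b\beta_E(z_Q,2\ell(Q))>\eta\}$ is Carleson for every $\eta>0$, then $\mu$ is uniformly $n$-rectifiable.
\end{teo}

\subsection{Symmetric measures}
We call $\nu$ \emph{symmetric} if it has unbounded support, is AD regular with the same constant as $\mu$, and
\begin{equation}\label{sym}
\int\psi(|x-y|)K'(x,y)\,d\nu(y)=0\qquad\text{for all }x\in\supp\nu,\ \psi\in C_c(0,\infty).
\end{equation}
In cases (ii) and (iii) we take $K'=K$. In case (i), $K'$ may be any kernel satisfying \eqref{cz} and \eqref{nd} with the constants of $K$. Let $\SSS$ be the family of supports of symmetric measures.

For closed sets, $F_k\to F$ means that $\dist(\cdot,F_k)\to\dist(\cdot,F)$ locally uniformly. Weak convergence of uniformly AD regular measures implies convergence of their supports. Hence, using the Arzel\`a-Ascoli theorem for the kernels, $\SSS$ is closed and $\{F\in\SSS:0\in F\}$ is compact. Also, $\SSS$ is invariant under translations and dilations. A \emph{weak tangent} of $F$ is a limit of sets $(F-x_k)/r_k$ with $x_k\in F$ and $r_k>0$. It is a \emph{tangent at $x$} if $x_k=x$ and $r_k\to0$.

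\begin{lema}\label{bad}
There are Carleson families $\BB_M\subset\DD$, $M\ge2$, with the following property. If $M_k\to\infty$ and $Q_k\notin\BB_{M_k}$, then a subsequence of $(E-z_{Q_k})/\ell(Q_k)$ converges to a set in $\SSS$.
\end{lema}

\begin{proof}
Put $Q$ in $\BB_M$ if $M\ell(Q)>\diam E$, or if
$$\Big|\int\psi\big(|x-y|/\ell(Q)\big)K(x,y)\,d\mu(y)\Big|>1/M$$
for some $x\in E\cap B(z_Q,M\ell(Q))$ and some $1$-Lipschitz $\psi$ supported in $[1/M,M]$. The assertion on limits follows by compactness, and the cubes of the first kind occupy boundedly many generations.

Let $Q$ be of the second kind, and allow constants to depend on $M$. By \eqref{cz}, the integral has modulus greater than $1/(2M)$ at every point of some $\mu$-cube $P_Q\ni x$ with $\ell(P_Q)\approx\ell(Q)$. Writing $\psi(r)=\int_0^r\psi'$, we see that at each point of $P_Q$ the truncated integrals oscillate by $\gtrsim1$ on $[\ell(Q)/M,M\ell(Q)]$. Hence, at a point lying in $N$ distinct cubes $P_Q\subset R$,
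$$(\VV_\rho\circ\TT^\mu)\chi_{B(z_R,C\ell(R))}\gtrsim N^{1/\rho}.$$
By Chebyshev's inequality and Lemma \ref{jn}, the cubes $P_Q$ form a Carleson family. Each of them comes from boundedly many $Q$, so $\BB_M$ is Carleson.
\end{proof}

This argument is adapted from \cite[Section 6]{MT}, and it is the only place where the hypothesis on the variation is used.

\section{If the sets in $\SSS$ do not lose area,\\ then $\mu$ is uniformly $n$-rectifiable}\label{s3}

Given an $n$-dimensional subspace $L$, we write points as $(t,w)\in L\times L^\perp$ and call $w$ the \emph{height}. We consider sets satisfying
\begin{equation}\label{slab}
0\in F,\qquad F\cap B(0,1/\ve)\subset\{|w|\le\ve\}.
\end{equation}
A \emph{test cube} is an open cube $J\subset L\cap B(0,10n)$ with $1\le\ell(J)\le5$. We set $F_J=F\cap(J\times B_{L^\perp}(0,1))$. The three properties that we need are as follows.
\begin{itemize}
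\item[(H0)] A set $F\in\SSS$ contained in an $n$-plane is the whole plane.
\item[(H1)] Every $F\in\SSS$ has an $n$-plane as a weak tangent.
\item[(H2)] There are $\ve>0$ and a closed family $\AAA\subset\SSS$, containing every $F\in\SSS$ with $0\in F$ and $\liminf_{r\to\infty}\beta_F(0,r)<\ve$, such that the following holds. If $F\in\AAA$ satisfies \eqref{slab} and $J$ is a test cube, then $\HH^n(F_J)\ge|J|$. In case of equality, the height is constant on $F_{\frac45J}$.
\end{itemize}

\begin{propo}\label{crit}
If (H0), (H1) and (H2) hold, then $\mu$ is uniformly $n$-rectifiable.
\end{propo}

We note two consequences of (H0). First, the sets in $\SSS$ satisfying \eqref{slab} tend to $L$ as $\ve\to0$. Second,
\begin{equation}\label{open}
\text{if near $x\in F$ the set $F\in\SSS$ lies in a $C^1$ $n$-manifold, it fills the manifold near $x$.}
\end{equation}
Otherwise, some point of $F$ would lie on the boundary of a coordinate ball of the manifold disjoint from $F$. The tangents at that point would lie in a half-plane, contrary to (H0).

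\subsection{Flat cubes}
Let $\tau>0$ be small. For a closed cube $I$ with center $z_I$ in an affine $n$-plane $L$, we define its \emph{box} as $\widehat I=I\times\overline B_{L^\perp}(0,\ell(I))$. We call $I$ \emph{flat for $F$} if
$$\dist(z_I,F)<\tau^2\ell(I)\quad\text{and}\quad \dist(y,L)<\tau^2\ell(I)\ \text{ for all }y\in F\cap\overline B(z_I,\ell(I)/\tau).$$
This is an open condition on $F$.

\begin{lema}\label{cover}
Assume (H1). If $F\in\SSS$, $U$ is open and $b<\HH^n(F\cap U)$, then there are finitely many cubes $I$, flat for $F$ and with disjoint boxes contained in $U$, such that $\sum|I|>b$.
\end{lema}

\begin{proof}
Fix $\delta>0$. Applying (H1) to tangents and using compactness, we see that every ball $B(x,r)$ centered on $F$ contains a ball $B(y,s)$ with $y\in F$, $s\ge c(\delta)r$ and $b\beta_F(y,s)<\delta/4$. Then $b\beta_F(y',s/2)<\delta$ for $y'\in F\cap B(y,s/2)$. By the density theorem, almost every point of $F$ is the center of arbitrarily small balls with $b\beta_F<\delta$.

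Vitali's theorem covers almost all of $F\cap U$ by disjoint balls $B(x_i,r_i)\subset U$ of this kind. If $b<b'<\HH^n(F\cap U)$ and the radii are small enough, the definition of $\HH^n$ gives $\sum\omega_nr_i^n>b'$, where $\omega_n$ is the volume of the unit $n$-ball. In each ball, tile the approximating plane by cubes of side $\sqrt\delta\,r_i$, discard those within $C\sqrt\delta\,r_i/\tau$ of the boundary, and shrink the rest slightly. For small $\delta$, finitely many of these cubes have the required properties.
\end{proof}

\begin{lema}\label{gain}
Assume (H1) and (H2). There is $c>0$, and for each $\kappa>0$ there is $D$, such that the following holds for $F$, $L$, $J$ as in (H2). There are finitely many cubes flat for $F$, with sides greater than $2^{-D}$ and disjoint boxes in $J\times B_{L^\perp}(0,1)$, whose total measure exceeds $(1-\kappa)|J|$. If the heights of $F_J$ over the closure of $\frac35J$ have diameter at least $\tau$, the total measure can be made to exceed $(1+c)|J|$.
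\end{lema}

\begin{proof}
The triples $(F,L,J)$ form a compact set, and so do those satisfying the last condition. For a single triple, (H2) and Lemma \ref{cover} give a family of measure greater than $(1-\kappa)|J|$, respectively greater than $|J|$. The same family works for nearby triples. Finite subcovers give $c$ and $D$.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}
Fix any sufficiently small $\tau\ll\ve^2$. We shall choose constants $\kappa$, $N$, $A$, $M$, in this order. The $\mu$-cubes in $\BB_M$ will be called \emph{bad}.

\emph{Step 1: a stopping time.} Let $I_0\subset L$ be flat for $E$. For $Y\subset L$, put $E_Y=E\cap(Y\times B_{L^\perp}(0,\ell(I_0)))$. We visit closed dyadic subcubes $I$, starting from $I_0$.
\begin{itemize}
\item If every point of $E_I$ lies in a bad $\mu$-cube $Q$ with $\ell(I)\le\ell(Q)<2\ell(I)$, we stop and call $I$ \emph{terminal}. Otherwise we fix a point $x_I\in E_I$ for which this fails.
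\item If $I$ is not terminal and the heights of $E_{3I}$ have diameter greater than $\tau\ell(I)$, we stop and call $I$ \emph{high}.
\item In the remaining case we visit the children of $I$.
\end{itemize}
Since $I_0$ is flat, high cubes satisfy $\ell(I)<2\tau\ell(I_0)$. If $I$ is visited and $x\in E_{5I}$, then
\begin{equation}\label{height}
\text{the heights of $E\cap B(x,r)$ have diameter $\lesssim\tau r$ for }\ell(I)\le r\le\ell(I_0)/(2\tau).
\end{equation}
For $r\ge\ell(I_0)/16$ this follows from the flatness of $I_0$. For smaller $r$, use that the ancestor of $I$ with side in $[4r,8r)$ is not high.

In particular, $(E-x_I)/\ell(I)$ satisfies \eqref{slab}. By Lemma \ref{bad} and (H0), this set is close to a whole plane parallel to $L$ when $\tau$ is small and $M$ is large. Applying this to parents, we get $E_{\frac12I}\neq\emptyset$ for every visited $I$.

Let $Z\subset I_0$ consist of the terminal cubes and of the points lying in arbitrarily small visited cubes. There is a point of $E$ over each of the latter points, so $\mu(E_Z)\gtrsim|Z|$. We call $I_0$ \emph{successful} if $|Z|\ge\kappa|I_0|$.

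\emph{Step 2: the gain of area.} If $I_0$ is not successful, take a finite family $\mathcal J$ of high cubes with total measure greater than $(1-\kappa)|I_0|$. Call $I\in\mathcal J$ \emph{locally maximal} if no larger cube of $\mathcal J$ meets the interior of $5I$. Passing repeatedly to a larger cube, we find that every $I\in\mathcal J$ lies in $CI'$ for some locally maximal $I'$. If $I$ meets $\frac12I_0$, then $5I'\subset I_0$, because $\tau$ is small. For $\kappa<2^{-n-1}$, Vitali's covering lemma therefore gives locally maximal cubes $I_i$ such that the cubes $5I_i\subset I_0$ are disjoint and $\sum|5I_i|\ge c_n|I_0|$.

Each cube of $\mathcal J$ is either contained in some $5I_i$ or misses all their interiors. The interiors of the cubes of the latter kind and of the $5I_i$ will be called \emph{tiles}. They are disjoint and cover almost all of $\bigcup\mathcal J$.

Suppose for the moment that
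\begin{equation}\label{transfer}
\text{the conclusion of Lemma \ref{gain} holds for $E$ in each tile,}
\end{equation}
after translating by $-x_I$ and dividing by $\ell(I)$, where $I$ is the high cube that defines the tile. The last sentence of that lemma applies to the tiles $5I_i$. We obtain cubes flat for $E$, the \emph{successors} of $I_0$. They have disjoint boxes in $\widehat I_0$ and total measure at least $((1-\kappa)^2+cc_n)|I_0|$. Fix $\kappa$ so small that
$$\lambda:=(1-\kappa)\big((1-\kappa)^2+cc_n\big)>1.$$

\emph{Step 3: iteration.} Let $R\in\DD$ not be bad. If $M$ is large depending on $A$, then Lemma \ref{bad} and (H1) give a cube $I_*$, flat for $E$, such that $c(A)\ell(R)\le\ell(I_*)\le\ell(R)/2$, $E\cap\widehat I_*\subset R$, and
$$\beta_E(x,r)\le\tau\qquad\text{for }x\in E\cap\widehat I_*,\quad \ell(I_*)\le r\le A\ell(I_*).$$
Generation $0$ is $\{I_*\}$. Generation $j+1$ consists of the successors of the unsuccessful cubes of generation $j$. Let $m_j$ be the total measure of generation $j$. Its boxes are disjoint and $\mu(\widehat I)\approx|I|$ for flat cubes, so $m_j\lesssim m_0$. On the other hand, $m_{j+1}\ge\lambda m_j$ unless the successful cubes of generation $j$ have total measure at least $\kappa m_j$. Thus in some generation $j\le N$, with $N$ independent of $A$ and $M$, the successful cubes have total measure at least $\kappa m_0$.

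Let $I$ be a cube visited in one of these generations, and let $x\in E_I$. By \eqref{height} and the lower bound on the sides of successors,
\begin{equation}\label{few}
\beta_E(x,r)\lesssim\tau\ \text{ for all but at most $N(D+1)$ dyadic }r\in[\ell(I),A\ell(I_*)].
\end{equation}
We can now justify \eqref{transfer} for large $A$ and $M$. If it failed along sequences $A_k,M_k\to\infty$, take for each $k$ a tile in the first generation where it fails. By Lemma \ref{bad}, a subsequence of the sets $(E-x_I)/\ell(I)$ converges to some $F\in\SSS$ satisfying \eqref{slab}, and we may assume that the planes and the rescaled tiles converge as well. By \eqref{few}, $F\in\AAA$. The finite family that Lemma \ref{gain} gives for $F$ then works for large $k$, a contradiction.

\emph{Step 4: packing.} For a large constant $C$, let $\mathcal N$ be the family of $Q\in\DD$ with $\beta_E(z_Q,2\ell(Q))>C\tau$. Let $\mathcal N(R)$ consist of the $Q\in\mathcal N$ with $Q\subset R$ that are not contained in a bad $\mu$-cube inside $R$. This family is empty if $R$ is bad. Otherwise, the sets $E_Z$ of the successful cubes from Step 3 have total measure $\gtrsim\mu(R)$. By \eqref{few} and the definition of terminal cubes, each of their points lies in boundedly many cubes of $\mathcal N(R)$.

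For $R\subset R_0$, the cubes of $\mathcal N(R_0)$ inside $R$ belong to $\mathcal N(R)$. So Lemma \ref{jn} gives $\sum_{Q\in\mathcal N(R_0)}\mu(Q)\lesssim\mu(R_0)$ for every $R_0$. A cube of $\mathcal N$ inside $R_1$ is either bad or belongs to $\mathcal N(R_0)$, where $R_0$ is $R_1$ or a child of a bad cube inside $R_1$. Hence $\mathcal N$ is Carleson, for every small $\tau$.

Finally, let $\eta>0$. By Lemma \ref{bad} and (H0), there are $k$, $\tau$, $M$ such that $b\beta_E(z_Q,2\ell(Q))\le\eta$ whenever $Q\notin\BB_M$ and the $k$-th ancestor of $Q$ is not in $\mathcal N$. Theorem \ref{bwgl} completes the proof. \qed

\section{If $d=2$, then (H0), (H1) and (H2) hold}\label{s4}

The only information that we take from \eqref{sym} is the existence of $a\in(0,1)$ such that, for $F\in\SSS$,
\begin{equation}\label{two}
\text{for all $x,y\in F$ there is $y'\in F$ with }|y'-x|=|y-x|,\quad|y'-y|\ge a|y-x|.
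\end{equation}
Indeed, let $r=|x-y|>0$. By \eqref{cz} and \eqref{nd}, $K'(x,\cdot)\cdot K'(x,y)>0$ on $B(y,ar)$ if $a$ is small. If this open ball contained $F\cap\partial B(x,r)$, then \eqref{sym} would fail for a bump $\psi\ge0$ concentrated near $r$.

We say that $x\in F$ has a \emph{gap} at $r$ if $F\cap\partial B(x,r)=\emptyset$. If $x$ has no gaps, each circle centered at $x$ meets $F$ at least twice. Since $|\cdot-x|$ is $1$-Lipschitz, it follows that
\begin{equation}\label{dens}
\HH^1(F\cap B(x,r))\ge2r\qquad\text{for all }r>0.
\end{equation}
A \emph{direction} of $F$ at $x$ is a limit of vectors $(x_k-x)/|x_k-x|$ with $x_k\in F$ and $x_k\to x$.

\begin{lema}\label{gap}
Suppose that $x\in F\in\SSS$ has a gap at $r$. Let $Y$ be the set of points of $F\setminus B(x,r)$ nearest to $x$, and let $r'$ be their distance from $x$. Then every direction of $F$ at $x$ is an outer normal to an edge of length at least $ar'$ of the convex hull of $Y$. In particular, there are finitely many directions at $x$.
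\end{lema}

\begin{proof}
Let $x_k\to x$ define the direction $v$. For large $k$, \eqref{two} shows that $x_k$ has two nearest points $y_k,y_k'$ in $F\setminus B(x,r)$ with $|y_k-y_k'|\ge a|x_k-y_k|$. We may assume that they converge to $y,y'\in Y$. For $z\in Y$ we have $|x_k-y_k|\le|x_k-z|$ and $|x-y_k|\ge|x-z|$. Subtracting squares gives $(x_k-x)\cdot(y_k-z)\ge0$, and likewise for $y_k'$. So both $y$ and $y'$ maximize $v\cdot z$ on $Y$.
\end{proof}

\subsection{Proof of (H0) and (H1)}
If $F\in\SSS$ were a proper subset of a line, a tangent at an endpoint of a complementary interval would lie in a half-line issuing from $0$. This contradicts \eqref{two}, so (H0) holds.

By Lemma \ref{gap} and \eqref{open}, every tangent at a point with a gap is a finite union of half-lines issuing from $0$. Such a set has a line as a weak tangent. If no point of $F$ has a gap, then \eqref{dens} holds everywhere. The upper density is at most $1$ almost everywhere, so $F$ has density $1$ almost everywhere. By Besicovitch's theorem $F$ is rectifiable (see \cite[Theorems 6.2 and 17.6]{Mbook}). Being AD regular, it has a tangent contained in a line. This proves (H1).

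\subsection{Proof of (H2)}
We take $\AAA=\SSS$. Let $L$ be the horizontal axis and $\pi$ the projection onto it. Put $\gamma=a/10$. By AD regularity, there is $C_1$ such that $F$ meets $B(x,C_1r)\setminus B(x,r)$ for all $x\in F$ and $r>0$.

\begin{lema}\label{sides}
Let $x\in F\in\SSS$ and $r_0\ge0$. Suppose that $F$ has a direction $v$ at $x$ with $|v_1|\ge a/4$, and that
\begin{equation}\label{cone}
|y_2-x_2|\le\gamma|y-x|\qquad\text{for all $y\in F$ with }r_0\le|y-x|\le5C_1.
\end{equation}
Then for $r_0<r\le5$, the circle $\partial B(x,r)$ meets $F$ both to the left and to the right of $x$.
\end{lema}

\begin{proof}
The two arcs allowed by \eqref{cone} have diameter less than $ar$. By \eqref{two}, it is enough to exclude a gap at $r$. If there were one, Lemma \ref{gap} would make $v$ orthogonal to a chord joining the two arcs of radius $r'$. This gives $|v_1|\le2\gamma<a/4$.
\end{proof}

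Let $F$ satisfy \eqref{slab} with $\ve$ small, and let $J=(t_1,t_2)$ be a test cube with midpoint $t_0$. Let $x_*$ maximize $w-(t-t_0)^2$ on $F\cap\overline B(0,20)$. As $\ve\to0$, we have $\pi x_*=t_0+o(1)$, and every direction at $x_*$ satisfies $v_2\le o(1)$. By \eqref{two}, two of these directions are at distance at least $a$, so one has $|v_1|\ge a/4$. Thus Lemma \ref{sides} applies at $x_*$ with $r_0=2\ve/\gamma$.

For $x\in F_J$, put $p_x(y)=\sgn(\pi y-\pi x)|y-x|$, and let $m_x$ be the image of $\HH^1|_{F_J}$ under $p_x$. This map is $1$-Lipschitz on each side of $x$. So whenever Lemma \ref{sides} applies at $x$,
\begin{equation}\label{push}
m_x\ge\text{Lebesgue measure on }(t_1-\pi x,\,t_2-\pi x)\setminus[-r_0,r_0].
\end{equation}
Taking $x=x_*$, we get $\HH^1(F_J)\ge|J|-C\ve$. We deduce that
\begin{equation}\label{lsc}
\HH^1(F\cap U)\le\liminf_k\HH^1(F_k\cap U)\qquad\text{if $F_k\to F$ in $\SSS$ and $U$ is open.}
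\end{equation}
Indeed, the cubes of Lemma \ref{cover} are flat for $F_k$ when $k$ is large. Hence $\HH^1(F_k\cap\widehat I)\ge(1-C\tau)|I|$, and $\tau$ is arbitrary.

\begin{lema}\label{line}
If $F\in\SSS$ and $\HH^1(F\cap\pi^{-1}(I))\le|I|$ for every open interval $I$, then $F$ is a horizontal line.
\end{lema}

\begin{proof}
Suppose first that some $x\in F$ has no gaps. If $z\in F$ had a different height, choose $|\pi z-\pi x|<r<|z-x|$. By \eqref{dens}, the ball $B(x,r)$ and a small neighborhood of $z$ would give length greater than $2r$ over an interval of length $2r$. So $F$ lies in a horizontal line, and (H0) applies.

Suppose now that every point has a gap. Each tangent of $F$ satisfies the hypothesis of the lemma, by \eqref{lsc}. It has no gaps at $0$, being a union of half-lines, so it is the horizontal axis. Thus $e_1$ is a direction at every point of $F$. For $x\in F$, the Lipschitz function $t\mapsto\dist(x+te_1,F)$ then has non-positive derivative almost everywhere. So $x+te_1\in F$ for $t\ge0$, and $x$ has no gaps, a contradiction.
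\end{proof}

We return to $F$ and $J$ as above, and assume that $\HH^1(F_J)\le|J|$. Write $J'=\frac45J$. Call a point of $F_{J'}$ a \emph{center} if \eqref{cone} holds at it with $r_0=0$. Lemma \ref{sides} applies at every center.

\begin{claim}\label{center}
For small $\ve$ the following holds. Let $x\in F_J$ and $y\in F_{J'}$ satisfy $|x-y|\ge1/10$. If $m_x(I)\le|I|+\sqrt\ve\,r$ for all $r>0$ and all intervals $I\subset(p_x(y)-r,p_x(y)+r)$, then $y$ is a center.
\end{claim}

\begin{proof}
Otherwise, take counterexamples with $\ve_k\to0$ and points $z_k\in F_k$ violating \eqref{cone} at $y_k$. Then $r_k=|z_k-y_k|\le2\ve_k/\gamma\to0$. A subsequence of $(F_k-y_k)/r_k$ converges to a set $F'\in\SSS$ that contains $0$ and a point of non-zero height. The functions $(p_{x_k}(y_k+r_k\,\cdot)-p_{x_k}(y_k))/r_k$ converge to $\pi$ locally uniformly. By \eqref{lsc}, $F'$ satisfies the hypothesis of Lemma \ref{line}, which is a contradiction.
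\end{proof}

The measure $m_{x_*}$ exceeds the right side of \eqref{push} by a measure of mass at most $C\ve$. By the Hardy-Littlewood maximal theorem, the condition on $m_{x_*}$ in Claim \ref{center} holds for all values of $p_{x_*}(y)$ outside a set of length $C\sqrt\ve$. So there are two centers at which $p_{x_*}$ is close to $-1/4$ and to $1/4$.

If $x$ is either of them, \eqref{push} holds with $r_0=0$. Hence $\HH^1(F_J)=|J|$, and $m_x$ is exactly Lebesgue measure on an interval. Every point of $F_{J'}$ is at distance at least $1/10$ from one of the two, so by Claim \ref{center} it is a center.

Finally, suppose that $y,y'\in F_{J'}$ have different heights. By \eqref{cone} we may assume $\pi y<\pi y'$. Consider the left half-disc at $y$ of radius $\pi y-t_1$, the right half-disc at $y$ of radius $\pi y'-\pi y$, the right half-disc at $y'$ of radius $t_2-\pi y'$, and a small left half-disc at $y'$. These open sets are disjoint and lie over $J$. By Lemma \ref{sides}, $F$ has length at least the radius in each of them. So $\HH^1(F_J)>|J|$, a contradiction. This proves (H2), and case (i) of Theorem \ref{main}.

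\section{If $K$ is as in (ii) or (iii), then (H0), (H1) and (H2) hold}\label{s5}

Extend $\Omega$ to be homogeneous of degree $0$, and write $\psi\Omega$ for $\psi(|\cdot|)\Omega$. Then \eqref{sym} says that $(\psi\Omega)*\nu=0$ on $\supp\nu$.

\subsection{Proof of (H0) and (H1)}

\begin{lema}\label{fourier}
Let $\nu$ be symmetric, with support $F$ in a $k$-dimensional subspace $V$. If no weak tangent of $F$ lies in a proper subspace of $V$, then $k=n$ and $\nu=c\HH^n|_V$.
\end{lema}

\begin{proof}
We work in $V$. If a smooth function vanishes on $F$, so does its gradient, since otherwise a tangent of $F$ would lie in a hyperplane. Hence all its derivatives vanish on $F$.

Let $W$ be the space of smooth functions $h$ on the unit sphere of $V$ such that $(\psi h)*\nu=0$ on $F$ for all $\psi\in C_c^\infty(0,\infty)$. Let $h$ be a component of $\Omega|_V$, with expansion $h=\sum_lY_l$ in spherical harmonics. We claim that $Y_l\in W$ for all $l$. If $k=1$, then $h=Y_1$. If $k\ge2$, the formula
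$$\Delta(\psi h)=\big(\psi''+(k-1)\psi'/r\big)h+r^{-2}\psi\,\Delta_Sh$$
shows that $W$ is invariant under the spherical Laplacian $\Delta_S$. Fix $x\in F$ and $\psi$, and put $b_l=((\psi Y_l)*\nu)(x)$ and $\lambda_l=l(l+k-2)$. Then $\sum_lb_l\lambda_l^j=0$ for every $j\ge0$. Since $h$ is real analytic, $b_l$ decays exponentially. So $\sum_lb_l\cos(t\sqrt{\lambda_l})$ is holomorphic in a strip around $\R$, with zero Taylor series at $0$. It vanishes identically, and therefore all the $b_l$ vanish. This proves the claim.

Regard $Y_l$ as a homogeneous polynomial. The real analytic function $(Y_le^{-\pi|\cdot|^2})*\nu$ vanishes on $F$, hence to infinite order there, hence everywhere. By Hecke's identity, $Y_l\widehat\nu=0$. As $\Omega$ has no zeros, the polynomials $Y_l$ of its components have no common zero except the origin. So $\widehat\nu$ is supported at $0$, and $\nu$ has a polynomial density in $V$. By AD regularity, $k=n$ and the density is constant.
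\end{proof}

The lemma applies to any symmetric measure in an $n$-plane, which gives (H0). To obtain (H1), apply it to a weak tangent whose span has minimal dimension.

Fix now a smooth $\psi\geq0$ that is positive exactly on $(1,2)$, and put $u_\nu=(\psi\Omega)*\nu$. Each derivative of $u_\nu$ is bounded uniformly in $\nu$, and converges locally uniformly under weak convergence of $\nu$.

\subsection{Proof of (H2) for transversal kernels}
Take $\AAA=\SSS$, and suppose that (H2) fails for $(F_k,L_k,J_k)$ with $\ve_k\to0$. By Lemma \ref{fourier}, we may assume that the corresponding measures $\nu_k$ converge to $\nu=c\HH^n|_L$. On $L$ we have $u_\nu=0$, and for $w\in L^\perp$ the derivative $\partial_wu_\nu$ is a fixed positive multiple of the integral in \eqref{tr}. So there is a linear map $\Lambda:\R^m\to L^\perp$ with $\partial_w\Lambda u_\nu=w$ on $L$.

By the implicit function theorem, for large $k$ the zeros of $\Lambda u_{\nu_k}$ of small height over $J_k$ form a $C^1$ graph over $J_k$. This graph contains the non-empty set $(F_k)_{J_k}$, and by \eqref{open} the two coincide. The area of the graph is at least $|J_k|$, with equality only if it is horizontal. This contradiction proves case (iii) of Theorem \ref{main}.

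\subsection{Proof of (H2) in codimension one}
Let $d=n+1$. For a hyperplane $L=e^\perp$ with $|e|=1$, set
$$g_L(s)=(1-s^2)^{(n-2)/2}\int_{L\cap S^{d-1}}\Omega\big(se+\sqrt{1-s^2}\,\theta\big)\,d\HH^{n-1}(\theta).$$
This function is real analytic on $(-1,1)$. It is non-zero near $s=1$, because $\Omega(e)\ne0$. Polar coordinates in $L$ give
\begin{equation}\label{plane}
\frac d{dr}\int_{L\cap B(se,r)}\Omega(se-y)\,d\HH^n(y)=r^{n-1}g_L(s/r),\qquad r>|s|.
\end{equation}

\begin{lema}\label{alg}
There are $\ve_1>0$ and $N$ such that every $F\in\SSS$ with $0\in F$ and $\liminf_{r\to\infty}\beta_F(0,r)<\ve_1$ lies in the zero set of a non-zero polynomial of degree at most $N$.
\end{lema}

\begin{proof}
For $\nu=\HH^n|_L$, \eqref{plane} gives $\partial_e^ju_\nu(0)=g_L^{(j)}(0)\int\psi(r)r^{n-1-j}dr$, which is non-zero for some $j$. By Lemma \ref{fourier} and compactness, there are $\ve_1$, $c$, $N$ such that
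$$\max_{|\alpha|\le N}|\partial^\alpha u_\nu(0)|\ge c$$
for every symmetric $\nu$ with $0\in\supp\nu$ and $\beta_{\supp\nu}(0,\ve_1^{-1/2})<\ve_1$.

For $F$ as in the statement, this applies to measures $\nu_k$ with supports $F/R_k$, where $R_k\to\infty$. The functions $u_{\nu_k}(x/R_k)$ vanish on $F$. Their Taylor polynomials of degree $N$ have norm $\gtrsim R_k^{-N}$, and the remainders are $O(R_k^{-N-1})$ on bounded sets. A limit of the normalized polynomials is non-zero and vanishes on $F$.
\end{proof}

Let $\AAA$ be the family of sets in $\SSS$ that lie in the zero set of a non-zero polynomial of degree at most $N$. It is closed. We shall show that its members are cycles modulo $2$.

\begin{lema}\label{book}
No set in $\SSS$ is a finite union of two or more parallel hyperplanes. If a set in $\SSS$ is a finite union of distinct half-hyperplanes with a common boundary, then their number is even.
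\end{lema}

\begin{proof}
If $\supp\nu$ is invariant under translations along a subspace, we may average $\nu$ over large balls of translations and pass to a limit. The result is invariant and symmetric, with the same support.

In the first case we may thus assume that the density is constant on each hyperplane. Let $x$ lie on an outermost one, and let $h$ be its distance to the next. The hyperplane through $x$ contributes nothing to \eqref{sym}, by oddness. For a bump concentrated near $h$, only the next one contributes. Its contribution is not zero, because $\Omega$ does not vanish in the normal direction.

In the second case, let the half-hyperplanes be $H_i=W+[0,\infty)e_i$, with $e_i$ unit vectors in the plane $W^\perp$. We may assume that the density $\theta_i$ on $H_i$ depends only on the distance $t$ to $W$. Put $k(s)=\int_W(\psi\Omega)(se_i+w)\,dw$. This function has compact support, and $k(s)\ne0$ for $s$ slightly less than $2$. Let $j$ be the order of its first non-zero moment. By \eqref{sym}, $\int k(s/\lambda)\theta_i(t-s)\,ds=0$ when $\lambda/t$ is small. Dividing by $\lambda^{j+1}$ and letting $\lambda\to0$, we get $\theta_i^{(j)}=0$ in the sense of distributions. Since $\theta_i$ is bounded above and below, it is a positive constant.

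Now fix an index $j$. By \eqref{sym}, $\int_{B(e_j,r)}\Omega(e_j-y)\,d\nu(y)=0$ for all $r$. When $e_i\cdot e_j>0$, write $H_i$ as a whole hyperplane minus the opposite half. These hyperplanes are at distance less than $1$ from $e_j$, so by \eqref{plane} their total contribution is analytic near $r=1$. All the remaining half-hyperplanes are at distance exactly $1$ from $e_j$. The analytic part therefore vanishes for $r$ slightly less than $1$, and hence near $1$.

Let $\sigma=r^2-1\downarrow0$. A half-hyperplane $W+[0,\infty)e$ with $e\cdot e_j=-b\le0$ meets the ball in the set $\{2bt+t^2+|w|^2<\sigma\}$, on which $\Omega(e_j-y)\to\Omega(e_j)\ne0$. The measure of this set is asymptotic to $C\sigma^{n/2}$ if $b=0$, and to $C'\sigma^{(n+1)/2}/b$ if $b>0$, where $C,C'>0$ depend only on $n$. Terms of the first kind cannot cancel, so $e_i\cdot e_j\neq0$ for all $i$. The other terms give
$$\sum_i\frac{\theta_i}{e_i\cdot e_j}=0\qquad\text{for every }j.$$

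Identify $W^\perp$ with $\mathbb C$, and choose one unit vector $\zeta_p$ on each of the distinct lines $\R e_i$. Let $b_p$ be the density in direction $\zeta_p$ minus the density in direction $-\zeta_p$, an absent half-hyperplane having density $0$. The scalar product of $\zeta_p$ and $\zeta_q$ is $(\zeta_p^2+\zeta_q^2)/(2\zeta_p\zeta_q)$. So $\sum_pb_p\zeta_p/(\zeta_p^2+\zeta_q^2)=0$ for all $q$. The Cauchy determinant
$$\det\Big(\frac1{\zeta_p^2+\zeta_q^2}\Big)=\frac{\prod_{p<q}(\zeta_p^2-\zeta_q^2)^2}{\prod_{p,q}(\zeta_p^2+\zeta_q^2)}$$
is not zero. Hence all $b_p=0$, and the half-hyperplanes come in opposite pairs.
\end{proof}

Let $F\in\AAA$. Stratify the algebraic set containing it into finitely many connected smooth semialgebraic manifolds, with complexity bounded in terms of $N$ and $d$ (see \cite{BCR}). By \eqref{open}, $F$ contains or misses each stratum of dimension $n$. By AD regularity, $F$ is the closure of the union of those it contains. So $F$ is semialgebraic of bounded complexity.

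We use the following standard property of such sets (see \cite{Pa}). Outside a semialgebraic set of dimension at most $n-2$, $F$ is locally either a smooth hypersurface, or a finite union of $C^1$ hypersurfaces with boundary that share their boundary and are otherwise disjoint.

At a point $z$ of such a common boundary, the sheets have distinct tangent half-hyperplanes. Indeed, suppose that two had the same one. Let $x_k\to z$ on the first sheet, with distance to the boundary comparable to $|x_k-z|$. The distance $r_k$ from $x_k$ to the second sheet is positive and $o(|x_k-z|)$. A limit of $(F-x_k)/r_k$ is then a finite union of at least two parallel hyperplanes, contrary to Lemma \ref{book}. Applying that lemma to the tangent at $z$, we conclude that the number of sheets is even. Thus $F$ is a cycle modulo $2$.

Suppose now that $F$ satisfies \eqref{slab} with $\ve\le\ve_1$ small. Let $J$ be a test cube and $\pi$ the projection onto $L$. The map $\pi:F_J\to J$ is proper, so the number of points in almost every fiber has the same parity.

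If the parity is odd, then $\HH^n(F_J)\ge|J|$. In case of equality, the area formula shows that almost all tangent planes are horizontal. So $F_J$ lies in finitely many horizontal planes, and by \eqref{open} it is a union of full horizontal copies of $J$. There can be only one.

If the parity is even, then $\HH^n(F_J)\ge2|\pi(F_J)|$. As $\ve\to0$, every point of $J\setminus\pi(F_J)$ is within $o(1)$ of the boundary of $\pi(F_J)$. This boundary lies in an algebraic hypersurface of $L$ of bounded degree, whose $\eta$-neighborhood in $J$ has measure $O(\eta)$ \cite{Wo}. So $|\pi(F_J)|=|J|-o(1)$, and $\HH^n(F_J)>|J|$.

This proves (H2), and completes the proof of Theorem \ref{main}.

\section{If $n=2$ and $d=10$, then non-degeneracy does not suffice}\label{s6}

\subsection{The kernel and the measure}
Let $V\cong\R^5$ be the space of traceless symmetric $3\times3$ matrices, with the Hilbert-Schmidt norm. For $z\in V$, let $P(z)$ be the pair consisting of $\det z$ and the cubic form $w\mapsto\det(w,zw,z^2w)$ on $\R^3$. Then $P$ is a homogeneous cubic polynomial map. In a basis of eigenvectors, the form is $w_1w_2w_3$ times a Vandermonde determinant. So it vanishes only if the eigenvalues of $z$ are $\lambda,\lambda,-2\lambda$, and $P(z)=0$ only for $z=0$. Therefore
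$$K(z_1,z_2)=\frac{(P(z_1),P(z_2))}{|(z_1,z_2)|^5},\qquad(z_1,z_2)\in V\times V,$$
is a non-degenerate analytic kernel with $n=2$.

Let $\Sigma=\{vv^T-\frac13\mathrm{Id}:v\in S^2\}$ be the Veronese surface, and $\sigma$ its rotation invariant probability measure. For $x\in\Sigma$ and $r\le\sqrt2$ we have $\sigma(B(x,r))=1-\sqrt{1-r^2/2}$. Hence
\begin{equation}\label{ann}
\sigma\{y:\big||x-y|-r\big|\le\delta\}\lesssim(\delta/r)^{1/2}r^2\qquad\text{for }\delta\le r.
\end{equation}
Moreover, for every bounded Borel function $\psi$,
\begin{equation}\label{ver}
\int\psi(|x-y|)P(x-y)\,d\sigma(y)=0,\qquad x\in\Sigma.
\end{equation}
The first component vanishes because $x-y$ has rank at most $2$. If $x$ corresponds to $v$, the second component is a cubic form invariant under the rotations that preserve $\R v$. A half-turn about an axis orthogonal to $v$ and $w$ is such a rotation and sends $w$ to $-w$, so the form vanishes.

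Map $[0,1]^2$ onto a disc by sending concentric squares to concentric circles at constant speed, and then onto a hemisphere by Lambert's equal-area projection. This map is bi-Lipschitz, has constant Jacobian, and is smooth off the diagonals. Composing with $v\mapsto vv^T-\frac13\mathrm{Id}$ gives a measure preserving map $\Phi:[0,1]^2\to\Sigma$. Let $X_N$ be the image of the centers of the $N^2$ grid squares of side $1/N$. Its points are at mutual distances $\gtrsim1/N$.

Let $N_0\ll N_1\ll\cdots$, and put $\ell_0=1$ and $\ell_{k+1}=\ell_k/N_k$. Let $\iota_k$ embed $V$ as the first factor of $V\times V$ for even $k$, and as the second for odd $k$. We define $\mu$ as the law of
$$x=\sum_{k\ge0}\ell_k\iota_k(x_k),$$
where the $x_k$ are independent and uniform in $X_{N_k}$. If $x$ and $y$ first differ at index $k$, then $|x-y|\approx\ell_k|x_k-y_k|$. Fixing $x_0,\dots,x_{k-1}$ gives a set of mass $\ell_k^2$. It follows that $\mu$ is $2$-dimensional AD regular. Each of these sets is close to a translate of $\ell_k\iota_k\Sigma$, so $\beta_{\supp\mu}(x,3\ell_k)\gtrsim1$ for all $x\in\supp\mu$ and all $k$. Hence $\mu$ has no tangent planes and is purely unrectifiable.

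\subsection{A perturbation lemma}
If the supports of functions $h_i$ have bounded overlap, then
\begin{equation}\label{overlap}
\VV_\rho\Big(\sum_ih_i\Big)^2\lesssim\sum_i\VV_\rho(h_i)^2\qquad(\rho\ge2),
\end{equation}
because each increment involves boundedly many terms.

\begin{lema}\label{pert}
Let $(X,m)$ be a probability space, and let $\phi,\phi':X\to\R^{10}$ satisfy $|\phi-\phi'|\le\delta$. Write $z=\phi(x)-\phi(y)$ and $z'=\phi'(x)-\phi'(y)$. Let $G\subset X\times X$ be a symmetric set on which $r\le|z'|<2r$, where $r\ge4\delta$. Suppose that, for all $x$ and $s$,
$$m\{y:(x,y)\in G\}\lesssim r^2,\qquad m\{y:(x,y)\in G,\ \big||z'|-s\big|\le\delta\}\le br^2.$$
Then the operator sending $f$ to the $2$-variation in $s$ of
$$\int\chi_G(x,y)\big(K(z)\chi_{|z|>s}-K(z')\chi_{|z'|>s}\big)f(y)\,dm(y)$$
has norm $\lesssim\delta/r+b^{1/2}$ in $L^2(m)$.
\end{lema}

\begin{proof}
The term $(K(z)-K(z'))\chi_{|z|>s}$ has total variation $\lesssim\delta r^{-3}$, and Schur's test applies. For $K(z')(\chi_{|z|>s}-\chi_{|z'|>s})$, split the range of $|z'|$ into intervals of length $\delta$. The integral over the resulting shell $S_i$ vanishes for $s$ outside an interval of length $5\delta$, and its total variation is $\lesssim r^{-2}\int_{S_i}|f|\,dm$. By \eqref{overlap} and Cauchy-Schwarz, the square of the $2$-variation is $\lesssim br^{-2}\int\chi_G|f(y)|^2dm(y)$. It remains to integrate in $x$.
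\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Write $T^\mu_s=\sum_kT^k_s$, where $T^k_s$ integrates over the $y$ that first differ from $x$ at index $k$. Let $\E_k$ be the conditional expectation given $x_0,\dots,x_{k-1}$, and put $\Delta_k=\E_{k+2}-\E_k$. All norms below refer to $L^2(\mu)$.

\begin{claim}\label{levels}
If $N_k$ grows fast enough, then for $\rho>2$
$$\|\VV_\rho(T^k_sf)\|\lesssim\|\Delta_kf\|+2^{-k}\|f\|,\qquad\|T_0^k-\Delta_kT_0^k\Delta_k\|\lesssim2^{-k}.$$
\end{claim}

\begin{proof}
The operator $T^k_s$ acts separately on the sets where $x_0,\dots,x_{k-1}$ are fixed. After rescaling, it is enough to treat $k=0$ and show that the errors can be made arbitrarily small. Write $N=N_0$, and let $\phi$ be the identity map of $\supp\mu$. We apply Lemma \ref{pert} twice, each time summing over dyadic $r$.

First take $\phi'(x)=\iota_0x_0+N^{-1}\iota_1x_1$, on the pairs with $x_0\neq y_0$. Here $\delta\approx(NN_1)^{-1}$, $1/N\lesssim r\lesssim1$, and $|z'|^2=|x_0-y_0|^2+N^{-2}|x_1-y_1|^2$. Distances on $\Sigma$ have a continuous distribution, so $b\to0$ as $N_1\to\infty$ with $N$ fixed. Therefore $T_s^0$ differs from a family $T_s'$ satisfying $T_s'=\E_2T_s'\E_2$ by a family whose variation has arbitrarily small norm.

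Next, enlarge the probability space by a uniform point $t$ in the grid square corresponding to $x_0$, and take $\phi'=\iota_0\Phi(t)$. Now $\delta\approx1/N$. Consider the pairs with $|z'|>A/N$, where $A$ is large. By \eqref{ann}, their contribution to $T^0_sf$ differs from $T^{\sigma}_{\max(s,A/N)}\E(f\mid t)$ by a family whose variation has norm $\lesssim A^{-1/4}\|f\|$. Here $\sigma$ is placed in the first factor. The variation of $T^\sigma$ is bounded by Theorem \ref{mt}, and $T^\sigma_s1=0$ by \eqref{ver}. The remaining pairs satisfy $1/N\lesssim|z|\lesssim A/N$, and Schur's test bounds their total variation by $C(A)\|f\|$ in norm. With $A$ fixed, we obtain $\|\VV_\rho(T^0_sf)\|\lesssim\|f\|$.

We also have $\|\VV_2(T^0_s1)\|\to0$ as $N\to\infty$, uniformly in $N_1,N_2,\ldots\ge N$. By the preceding paragraph and \eqref{ann}, up to an error $O(A^{-1/4})$ we need only consider the pairs with $x_0\ne y_0$ and $|z|\le A/N$. Fix $t$ in the open square, off the diagonals. Translate $N^2\mu|_{\{y_0\ne x_0\}}$ by $-x$ and dilate it by $N$. Every weak limit of these measures is the product of counting measure on $D\Phi(t)(\mathbb Z^2\setminus\{0\})$ and a translate of $\sigma$ whose support contains $0$.

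The integral of $K$ against this limit vanishes on every annulus centered at $0$: for $P(z_1)$ by oddness, and for $P(z_2)$ by \eqref{ver}. The limit gives no mass to spheres centered at $0$, so our truncated integrals tend to $0$ uniformly in $s$. Their total variation is at most $C(A)$, so their $2$-variation tends to $0$. We conclude by dominated convergence in $t$, and then let $A\to\infty$.

The first estimate of the claim now follows by writing $f=\E_kf+\Delta_kf+(f-\E_{k+2}f)$. For the second, use in addition that $|T_0^kf|\le\VV_\rho(T^k_sf)$, and that each component of $T_0^k$ is antisymmetric.
\end{proof}

Finally, write
$$T_s^\mu f=\sum_k\chi_{s<\ell_k}T_0^kf+\sum_k\big(T^k_sf-\chi_{s<\ell_k}T_0^kf\big).$$
The $k$-th term of the second sum is supported in $\ell_{k+1}\lesssim s\lesssim\ell_k$. By \eqref{overlap} and Claim \ref{levels}, the variation of that sum has norm $\lesssim\|f\|$.

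In the first sum we may replace $T^k_0$ by $\Delta_kT_0^k\Delta_k$, with summable errors. The terms with even $k$, and those with odd $k$, are then martingale differences with norms $\lesssim\|\Delta_kf\|$. L\'epingle's inequality \cite{Le} bounds the $L^2$ norm of the $\rho$-variation of a martingale by $C_\rho$ times its $L^2$ norm, for $\rho>2$. Since $\sum_k\|\Delta_kf\|^2\le2\|f\|^2$, Theorem \ref{t2} follows. \qed

\end{document}
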